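\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\av}[1]{\left\{#1\right\}}

\begin{document}

\title{Exact Laws for the Phase Coherence across a Trapped
One-Dimensional Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the thermal loss of coherence across an entire trapped
one-dimensional Bose gas, including the edges, where the
quasicondensate is fully depleted. For any repulsion and temperature we
derive an equal-area law: integrated over the chemical potential, the
exact inverse coherence length agrees with the value obtained from the
zero-temperature density. For weak interactions we also go beyond the
local-density approximation. In a large harmonic trap, the coherence
between the two thermal wings carries the factor
$\Gamma(1+\tau)^2(d/16R)^\tau$, where $\tau=4T/3T_\phi$, $R$ is the
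radius of the cloud, and $d$ is the width of its edge. This holds
throughout the crossover from a true condensate to a quasicondensate.
The two results are obtained by independent methods and agree where
both apply.
\end{abstract}

\maketitle

\section{Introduction}

Thermal fluctuations give a one-dimensional Bose gas a finite coherence
length, equal to $2\hbar^2n/mk_BT$ at density $n$ and low temperature
\cite{haldane,kbi}. A trapped cloud is therefore a true condensate only
below a temperature $T_\phi$ at which this length reaches its size.
Petrov, Shlyapnikov, and Walraven described the crossover for an
undepleted Thomas-Fermi profile \cite{psw}. Al Khawaja {\it et al.}
\cite{source} included the depletion within a modified Popov theory and
computed the phase diagram numerically. Their treatment is limited to
weak coupling, and its local-density approximation replaces the passage
to the normal gas by a sharp transition. They measure coherence between
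the center and a point at $90\%$ of the quasicondensate radius.

Later work has extended Bogoliubov theory to quasicondensates
\cite{mora} and has studied density fluctuations numerically
\cite{proukakis,cockburn}. Inhomogeneous Luttinger-liquid theory now
gives the density matrix in the interior of a cloud at any coupling and
low temperature \cite{brun,takacs}. The coherence length of the
homogeneous gas is known exactly through nonlinear integral equations
\cite{kms,pk}, which have been tested by Monte Carlo sampling
\cite{senese}. At the edge of a weakly interacting cloud, the
Gross-Pitaevskii profile and its small oscillations are known
\cite{dalfovo,diallo}.

This leaves open how much coherence survives from one side of the cloud
to the other. The Thomas-Fermi phase variance diverges at the edge.
Moreover, density fluctuations there are of order one already at
$T\sim T_\phi$, so the divergence cannot be cured by an expansion in
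the depletion. We answer the question in closed form, with the
depletion included to all orders. The results are Eqs.~(\ref{law}),
(\ref{main}), and (\ref{ends}). To our knowledge they are new.

Section~\ref{model} specifies the model and the published equations
that we use. The equal-area law is derived in Sec.~\ref{hom}. In
Sec.~\ref{trap} we apply it to a trap and then solve the edge of the
weakly interacting gas. Section~\ref{conc} discusses the scope of the
results.

\section{Exact Theory of the Coherence Length}
\label{model}

In units $\hbar=2m=k_B=1$, the grand-canonical Hamiltonian is \cite{ll}
\begin{equation}
\int dz\,\bigl[\psi^\dagger(-\partial_z^2+V-\mu)\psi
+c\,\psi^\dagger\psi^\dagger\psi\psi\bigr],\quad c>0 .
\end{equation}
We write $G(z,z')=\langle\psi^\dagger(z)\psi(z')\rangle$ and
$\beta=1/T$. For $V=0$, $G$ decays as $e^{-\kappa|z-z'|}$, which
defines the inverse coherence length $\kappa(\mu,T)$.

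Let $\theta(k)=2\arctan(k/c)$ and $K=\theta'/2\pi$. We denote
convolution by a star and abbreviate $\av{f}=\int f\,dk/2\pi$. The
Yang-Yang equation \cite{yy} is
\begin{equation}
\varepsilon=\beta(k^2-\mu)-K*L_0,\quad L_0=\ln(1+e^{-\varepsilon}).
\label{yy}
\end{equation}
P\^a\c{t}u and Kl\"umper \cite{pk} obtained $\kappa$ from the quantum
transfer matrix. After a constant $i\pi$ is absorbed into their
auxiliary function, their result reads
\begin{align}
\eta&=\beta(k^2-\mu)+i\theta(k-k_0)-K*L,\label{eta}\\
L&=\ln(1-e^{-\eta}),\qquad \eta(k_0)=0,\label{k0}\\
\kappa&=-ik_0-\av{L-L_0}.\label{kappa}
\end{align}

The function $L$ vanishes at both ends of the integration contour. For
$\mu\to-\infty$ the contour is the real axis and
$k_0\simeq i\sqrt{-\mu}$. As $\mu$ increases, the solution is followed
continuously, and the contour is deformed so that no zero of
$1-e^{-\eta}$ crosses it. In the degenerate gas, $k_0$ lies next to the
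right Fermi point and a second zero lies next to the left one. The
contour passes below the first and above the second.

We also need the ground state for $\mu>0$ \cite{kbi}. Let $\hat K$ be
convolution with $K$ on the Fermi sea $[-q,q]$, and let $(f,g)$ be the
integral of $fg$ over this interval. The dressed energy $E$, the
dressed charge $Z$, and the zero-temperature density $\bar n(\mu)$
obey
\begin{align}
(1-\hat K)E&=k^2-\mu,& E(\pm q)&=0,\nonumber\\
(1-\hat K)Z&=1,& 2\pi\bar n&=(1,Z).\label{gs}
\end{align}
We write $Z_q=Z(q)$. For $\mu\gg c^2$ one has $\bar n\simeq\mu/2c$ and
$q\simeq\sqrt{2\mu}$.

\section{Equal-Area Law in a Homogeneous Bose Gas}
\label{hom}

If the thermal redistribution of atoms is ignored, the decay rate is
\begin{equation}
\bar\kappa(\mu,T)=
\begin{cases}
\sqrt{-\mu},&\mu<0,\\
T/4\bar n(\mu),&\mu>0.
\end{cases}
\label{bar}
\end{equation}
The first line describes tunneling through vacuum and the second
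describes phase diffusion at the ground-state density. Near $\mu=0$ this
is a very poor approximation to $\kappa$, since it vanishes on one side
and diverges on the other. We now show that its error integrates to
zero.

\subsection{A primitive of the decay rate}

Consider
\begin{align}
Y={}&i\beta\bigl(\tfrac13k_0^3-\mu k_0\bigr)
+\av{\Li(e^{-\eta})-\Li(-e^{-\varepsilon})}\nonumber\\
&+\tfrac12\av{L\,K*L-L_0\,K*L_0},
\label{Y}
\end{align}
with the dilogarithms continued along the contour. This is a difference
of two Yang-Yang functions. The use of such functions to generate
eigenvalues by differentiation is familiar from Ref.~\cite{ns}.

Under a change of $\mu$ we have $d\,\Li(e^{-\eta})=L\,d\eta$, with
\[
d\eta=-\beta\,d\mu-2\pi iK(k-k_0)\,dk_0-K*dL .
\]
Since $K$ is even, the term containing $dL$ cancels the variation of
$\frac12\av{L\,K*L}$. The total coefficient of $dk_0$ in $dY$ is
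$i\eta(k_0)$, which vanishes. The terms containing $L_0$ are treated in
the same way, and we are left with
\begin{equation}
\frac{dY}{d\mu}=\beta\kappa .
\label{prim}
\end{equation}
Where the two zeros meet, $L$ has only a logarithmic singularity, so
$Y$ is continuous there. In the dilute limit the integrals in
Eq.~(\ref{Y}) are exponentially small. Hence
\begin{equation}
Y+\tfrac23\beta(-\mu)^{3/2}\to0\qquad(\mu\to-\infty).
\label{dilute}
\end{equation}

\subsection{The degenerate limit}

To evaluate $Y$ at large $\mu$, put $\delta=L-L_0$ and
\[
B=\Li(e^{-\eta})-\Li(-e^{-\varepsilon})-(\eta-\varepsilon)L .
\]
Equations~(\ref{yy}) and (\ref{eta}) give
$\eta-\varepsilon=i\theta(k-k_0)-K*\delta$. Furthermore,
\[
\beta\bigl(\tfrac13k_0^3-\mu k_0\bigr)+\av{\theta(k-k_0)L_0}
=\int_0^{k_0}\varepsilon\,dk ,
\]
because both sides vanish at $k_0=0$ and have the same derivative.
Substitution in Eq.~(\ref{Y}) gives the exact form
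\begin{equation}
Y=i\!\int_0^{k_0}\!\!\varepsilon\,dk
+\av{B+i\theta(k-k_0)\delta-\tfrac12\delta\,K*\delta}.
\label{Y2}
\end{equation}

Now let $\mu\to\infty$ at fixed $c$ and $T$. The Fermi points are
smeared over a width $w=T/E'(q)$, and $k_0=q+O(w)$. Outside the sea,
$\delta$ and $B$ vanish exponentially on the scale $w$. Inside it, to
the same accuracy,
\[
L_0=-\varepsilon,\qquad L=-\eta-i\pi ,
\]
where the sign of $i\pi$ follows from the choice of contour. The
inversion formula for $\Li$ turns the two dilogarithms into
$-L^2/2-\pi^2/6$ and $-L_0^2/2-\pi^2/6$. Thus, inside the sea,
\[
B=\tfrac12\delta^2+i\pi\delta-i\pi\varepsilon .
\]

In the two layers of width $w$, both $B$ and $\delta$ are of order one,
apart from integrable logarithms. The term $-i\pi\varepsilon$ in $B$
cancels the first term of Eq.~(\ref{Y2}) up to $O(w)$. With
$s(k)=\pi+\theta(k-q)$, we obtain
\begin{equation}
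2\pi Y=\tfrac12(\delta,(1-\hat K)\delta)+i(s,\delta)+O(w).
\label{quad}
\end{equation}
Inside the sea, Eq.~(\ref{eta}) reduces to $\delta=-if$, where
\begin{equation}
(1-\hat K)f=s .
\label{f}
\end{equation}
This is the stationary point of Eq.~(\ref{quad}), so
\begin{equation}
Y=J+O(w),\qquad J=\frac{(s,f)}{4\pi}.
\label{J}
\end{equation}

We must check that the neglected layers are not amplified by
$(1-\hat K)^{-1}$. They add sources of order $wK(k\mp q)$ to
Eq.~(\ref{f}). The responses $R_\pm=(1-\hat K)^{-1}K(k\mp q)$ are
positive and satisfy
\begin{equation}
(1,R_\pm)=(Z,K(k\mp q))=Z_q-1 .
\label{R}
\end{equation}
Since $K\le1/\pi c$, this implies $R_\pm\le Z_q/\pi c$. The correction
to $\delta$ is therefore $O(wZ_q/c)$, and by stationarity it changes
$Y$ by $O(w^2Z_q/c)$. Equation~(\ref{dq}) below gives
$w\propto\mu^{-3/4}$ and $wZ_q\propto\mu^{-1/2}$. All corrections to
Eq.~(\ref{J}) thus vanish as $\mu\to\infty$.

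\subsection{Reduction to the ground-state density}

The quantity $J$ does not depend on temperature. To evaluate it we need
two relations between boundary values, of a type known from
Ref.~\cite{kbi}.

First, $s(k)+s(-k)=2\pi(1-\hat K)1$, so that $f(k)+f(-k)=2\pi$.
Differentiation of Eq.~(\ref{f}) gives
\[
f'=[2\pi-f(q)]R_++f(-q)R_- .
\]
Integrating this with Eq.~(\ref{R}), we find
$f(q)-f(-q)=2\pi(1-1/Z_q)$. Therefore
\begin{equation}
f(-q)=\pi/Z_q .
\label{fq}
\end{equation}

Second, Eq.~(\ref{gs}) gives $Z'=Z_q(R_--R_+)$ and
$(1-\hat K)E'=2k$. It follows that $(k,Z')=Z_q[2q-E'(q)]$. Integration
by parts gives instead $(k,Z')=2qZ_q-2\pi\bar n$. Comparing the two and
using $\partial_\mu E=-Z$, we obtain
\begin{equation}
E'(q)=\frac{2\pi\bar n}{Z_q},\qquad
\frac{dq}{d\mu}=\frac{Z_q^2}{2\pi\bar n}.
\label{dq}
\end{equation}

Finally, $(s,f)$ is the maximum over $g$ of
$2(s,g)-(g,(1-\hat K)g)$. If $k$ is measured from the right Fermi
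point, then $s$ is independent of $q$, and increasing $q$ only adds an
interval $2\,dq$ on the left. The maximum grows by $2f(-q)^2dq$.
Equations~(\ref{fq}) and (\ref{dq}) then give $dJ/d\mu=1/4\bar n$. As
$J=0$ for an empty sea,
\begin{equation}
J(\mu)=\int_0^\mu\frac{d\mu'}{4\bar n(\mu')}.
\label{Jn}
\end{equation}

Combining Eqs.~(\ref{prim}), (\ref{dilute}), (\ref{J}), and (\ref{Jn}),
we arrive at the equal-area law
\begin{equation}
\boxed{\;\int_{-\infty}^{\infty}
\bigl[\kappa(\mu,T)-\bar\kappa(\mu,T)\bigr]\,d\mu=0\;}
\label{law}
\end{equation}
for every $c>0$ and every $T>0$.

The Tonks gas provides a direct test. There $\bar n=\sqrt\mu/\pi$ and
\cite{kbi}
\[
\kappa=\av{\ln\bigl|\coth\tfrac12\beta(k^2-\mu)\bigr|}
+\sqrt{\max(-\mu,0)} .
\]
Since $\int_{-\infty}^\infty\ln|\coth(t/2)|\,dt=\pi^2/2$, the integral
of the first term up to a large $\mu$ is $\pi T\sqrt\mu/2+o(1)$. This
equals $TJ(\mu)+o(1)$, as Eq.~(\ref{law}) requires.

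\section{Temperature Crossover in a Trapped Bose Gas}
\label{trap}

We now take $V=\mu_0z^2/R^2$, where $\mu_0$ is the chemical potential
of the cloud and $\omega=2\sqrt{\mu_0}/R$ is the trap frequency. The
force at the edge, $F=2\mu_0/R$, defines a length and a dimensionless
temperature,
\begin{equation}
d=F^{-1/3},\qquad \tau=cT/F .
\end{equation}

\subsection{Slowly varying trap at arbitrary coupling}
\label{slow}

For $F\to0$ at fixed $c$, $T$, and $\mu_0$, the transfer matrix
follows the local chemical potential. In this local-density limit,
\begin{equation}
G(z,z')\propto\exp\Bigl[-\int_z^{z'}\kappa(\mu_0-V,T)\,dz''\Bigr],
\label{lda}
\end{equation}
with prefactors that depend on the end points.

For $T\ll\mu_0$, the difference $\kappa-\bar\kappa$ is concentrated in
a layer around each edge, in which $|dz|=|d\mu|/F$. By
Eq.~(\ref{law}), a complete layer contributes nothing to the exponent.
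The variation of the force across the layer leaves a remainder that is
smaller than the canceled terms by a factor of order $T/\mu_0$. The
coherence between the far wings is therefore the vacuum tunneling
factor multiplied by $e^{-D}$, where, in ordinary units,
\begin{equation}
D=\frac{mk_BT}{2\hbar^2}\int_{-R}^{R}\frac{dz}{\bar n(\mu_0-V)} .
\label{D}
\end{equation}
The integral converges for every $c$, because
$\bar n\simeq\sqrt\mu/\pi$ at small $\mu$. In the Tonks limit,
$D=\pi^2k_BT/2\hbar\omega$.

\subsection{The edge of a weakly interacting cloud}

For a weakly interacting cloud of $N$ atoms, $\tau=4T/3T_\phi$ with
$T_\phi=N\omega^2/\mu_0$. The crossover to a true condensate thus takes
place at $\tau\sim1$, where Eq.~(\ref{lda}) fails at the edge. To treat
it we take the classical-field limit, $c\to0$ at fixed $cT$
\cite{ssf,castin}, and then $R/d\to\infty$ at fixed $\tau$.

Put $z=R+xd$, $\psi=\sqrt{Td}\,\phi$, and $u=|\phi|^2$. Near the edge
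the statistical weight becomes
\begin{equation}
\exp\Bigl[-\int dx\,\bigl(|\phi'|^2+xu+\tau u^2\bigr)\Bigr].
\end{equation}
Integrating out the field to the right of $x$ produces a function of
$\phi(x)$. It evolves under the transfer Hamiltonian
$-\partial_\phi\partial_{\bar\phi}+xu+\tau u^2$ \cite{ssf}. For a
function of the form $\phi^{a-1}\Phi_a(x,u)$, this means
\begin{align}
&(\partial_x+\mathcal L_a)\Phi_a=0,\nonumber\\
&\mathcal L_a=u\partial_u^2+a\partial_u-xu-\tau u^2 .
\label{pde}
\end{align}
The partition function involves $a=1$ and the density matrix involves
$a=2$, but we allow any real $a\ge1$. The operator $\mathcal L_a$ is
symmetric with weight $u^{a-1}$.

Far outside the cloud, the ground state of $-\mathcal L_a$ is
$e^{-u\sqrt x}$, with eigenvalue $a\sqrt x$ and gap $2\sqrt x$. The
interaction and the change of this state with $x$ are perturbations of
relative order $x^{-3/2}$. We insert $\Phi_a\simeq A(x)e^{-u\sqrt x}$
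into Eq.~(\ref{pde}) and project on the ground state, which gives
\[
\frac{A'}{A}=a\sqrt x+\frac{a+\tau a(a+1)}{4x}+O(x^{-5/2}).
\]
Excited components die out as $x$ decreases. There is thus a unique
solution that behaves for $x\to\infty$ as
\begin{equation}
\Phi_a\simeq x^{[a+\tau a(a+1)]/4}
\exp\bigl(\tfrac23ax^{3/2}-u\sqrt x\bigr).
\label{right}
\end{equation}

Inside the cloud we use $y=-x$ and $r=\sqrt u$. The function
$r^{a-1/2}\Phi_a$ evolves under
\[
-\frac14\partial_r^2+\frac{(a-1)^2-1/4}{4r^2}-yr^2+\tau r^4 .
\]
For large $y$ the gap is $\sqrt{2y}$, and the solution is a Gaussian
packet centered at $u_0=y/2\tau$, with a width in $u$ of order
$y^{1/4}$. Anharmonicity and the motion of the center change its shape
at relative order $y^{-3/4}$. The parameter $a$ enters only through the
centrifugal term, whose $a$-dependent part averages to
$\tau(a-1)^2/2y+O(y^{-5/2})$. Within the packet, therefore,
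\begin{equation}
\frac{\Phi_a}{\Phi_1}\simeq C_a\,u^{(1-a)/2}\,y^{-\tau(a-1)^2/2}
\qquad(y\to\infty).
\label{left}
\end{equation}
The positive constants $C_a$ contain the whole effect of the strongly
fluctuating region.

\subsection{Calculation of the connection constant}

Equation~(\ref{pde}) is a form of the quantum Painlev\'e II equation.
Quantum Painlev\'e equations are known to have symmetries given by
integral transforms \cite{nagoya}. Related connection constants occur
in the tail of the Tracy-Widom laws \cite{borot} and for classical
Painlev\'e tau functions \cite{ilp,iorgov}. These results guided the
following calculation, which does not rely on them.

Define
\begin{align}
\tilde\Phi(x,u)&=\int_0^\infty dv\,v^{a-1}h(x,u+v)\,\Phi_a(x,v),
\label{transform}\\
h(x,\sigma)&=\Ai\bigl(\tau^{-2/3}(x+\tau\sigma)\bigr).\nonumber
\end{align}
With primes on $h$ denoting derivatives in $\sigma=u+v$, we have for
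any $b$
\begin{align*}
(\partial_x+\mathcal L^{(u)}_b-\mathcal L^{(v)}_a)h
={}&(u-v)\bigl[h''-(x+\tau\sigma)h\bigr]\\
&+(b-a+1/\tau)\,h' .
\end{align*}
The square bracket vanishes by the Airy equation. We choose
\begin{equation}
b=a-1/\tau ,
\end{equation}
with $a$ large enough that $b\ge1$. Since $\mathcal L_a$ is symmetric,
$\tilde\Phi$ then solves Eq.~(\ref{pde}) exactly, with $a$ replaced by
$b$.

For $x\to\infty$ the kernel is
\[
h\simeq\frac{\tau^{1/6}}{2\sqrt\pi\,x^{1/4}}
\exp\Bigl(-\frac{2x^{3/2}}{3\tau}-\sigma\sqrt x\Bigr),
\]
and the integral over $v$ gives $\Gamma(a)(2\sqrt x)^{-a}$. The
resulting power of $x$ is $[\tau a(a+1)-a-1]/4$, which equals
$[b+\tau b(b+1)]/4$. Comparison with Eq.~(\ref{right}) shows that
\begin{equation}
\tilde\Phi=\frac{\tau^{1/6}\,\Gamma(a)}{2^{a+1}\sqrt\pi}\,\Phi_b .
\label{identity}
\end{equation}

For $y\to\infty$ and $u=u_0$, the kernel is
$\Ai(\tau^{1/3}(v-u_0))$. Its Fourier transform in $v-u_0$ is
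$\tau^{-1/3}e^{ip^3/3\tau}$. The packet $v^{a-1}\Phi_a$ contains only
wave numbers $p=O(y^{-1/4})$, so the kernel acts on it as
$\tau^{-1/3}$ times a delta function. Thus
\[
\tilde\Phi(x,u_0)\simeq\tau^{-1/3}u_0^{a-1}\Phi_a(x,u_0).
\]
We insert this and Eq.~(\ref{left}) into Eq.~(\ref{identity}). All
powers of $y$ cancel, leaving
\begin{equation}
\frac{C_a}{C_{a-1/\tau}}
=\frac{\Gamma(a)\,\tau^{a-1/2}}{4\sqrt\pi\,(2\tau)^{1/(2\tau)}} .
\label{rec}
\end{equation}
The ratio $\rho(a)=C_{a+1}/C_a$ consequently satisfies
$\rho(a)=\tau a\,\rho(a-1/\tau)$. Hence
\begin{equation}
\rho(a)=P(a)\,\Gamma(1+\tau a),
\label{rho}
\end{equation}
where $P$ has period $1/\tau$.

The behavior at large $a$ shows that $P$ is constant. Put
$\lambda^2=(a-1)^2-1/4$, $r=\lambda^{1/3}\tau^{-1/6}Q$, and
$x=(\lambda\tau)^{2/3}X$. The radial action becomes
\[
\int dX\Bigl[\frac1\tau\Bigl(\frac{dQ}{dX}\Bigr)^2
+\tau\lambda^2\Bigl(\frac1{4Q^2}+XQ^2+Q^4\Bigr)\Bigr].
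\]
For every $X$ the potential has a single nondegenerate minimum, so the
saddle-point expansion in $1/\lambda$ applies across the entire edge.
The minimum contributes at order $\lambda^2$ and the zero-point energy
at order $\lambda$. The two-loop and gradient terms contribute at order
one, and higher terms vanish as $\lambda\to\infty$.

Removing the asymptotic factors in Eqs.~(\ref{right}) and (\ref{left})
adds only polynomials in $a$ and their products with $\ln a$. It
follows that $\ln\rho(a)$ is a linear combination of $a\ln a$, $a$,
$\ln a$, and $1$, up to a remainder that tends to zero. By Stirling's
formula the same is true of $\ln P$. A periodic function of this form
is constant.

Its value follows from the identity
\[
\int_{t-1/\tau}^{t}\ln\rho(a)\,da
=\int_t^{t+1}\ln\frac{C_a}{C_{a-1/\tau}}\,da .
\]
We insert Eqs.~(\ref{rec}) and (\ref{rho}) and use Raabe's formula,
$\int_t^{t+1}\ln\Gamma(a)\,da=t\ln t-t+\frac12\ln2\pi$. The terms that
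depend on $t$ cancel, and we find $P=2^{-3\tau/2}/\sqrt{4\pi\tau}$.
Since $C_1=1$,
\begin{equation}
C_2=\frac{\Gamma(1+\tau)}{2^{3\tau/2}\sqrt{4\pi\tau}} .
\label{C2}
\end{equation}

\subsection{Coherence across the cloud}

Inserting the field at a point $x\gg1$ turns $\Phi_1$ into
$\phi\Phi_1$. By Eq.~(\ref{right}), this equals
$2\sqrt\pi\,x^{-\tau}\Ai(x)\,\phi\Phi_2$ asymptotically. We evolve it
inward and divide by $\Phi_1$. Given the field at depth $y\gg1$, with
phase $\chi$, the conditional mean of $\phi(x)$ is then
\begin{equation}
e^{i\chi}\,2\sqrt\pi\,C_2\,y^{-\tau/2}x^{-\tau}\Ai(x).
\label{cond}
\end{equation}

Farther inside, the argument leading to Eq.~(\ref{left}) applies with
the harmonic potential in place of the linear one. The density is
$n(z)=(\mu_0-V)/2c$, and the centrifugal term gives the decay rate
$T/4n(z)=\tau R/(R^2-z^2)$ of Ref.~\cite{psw}. We integrate this rate
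from $z$ to $R-yd$ and multiply by Eq.~(\ref{cond}). The matching point
$y$ drops out. With $n_d=Fd/2c$ the Thomas-Fermi density at depth $d$,
the result for fixed $|z|/R<1$ is
\begin{align}
G(z,R+xd)\simeq{}&\sqrt{2n(z)n_d}\;\Gamma(1+\tau)\nonumber\\
&\times\Bigl[\frac{d}{16R}\,\frac{R+z}{R-z}\Bigr]^{\tau/2}
\frac{\Ai(x)}{x^{\tau}} .
\label{main}
\end{align}

The fields on the two sides of an interior point are independent once
the field at that point is given. The same calculation therefore
applies to both edges, and
\begin{align}
&G(-R-x'd,R+xd)\simeq2n_d\,\mathcal C\,
\frac{\Ai(x)\Ai(x')}{(xx')^{\tau}},\nonumber\\
&\boxed{\;\mathcal C=\Gamma(1+\tau)^2
\Bigl(\frac{d}{16R}\Bigr)^{\tau}\;}
\label{ends}
\end{align}
In Eqs.~(\ref{main}) and (\ref{ends}), the ratio of the two sides tends
to one when $R/d\to\infty$ and then $x,x'\to\infty$, for any fixed
$\tau$. The powers $x^{-\tau}$ describe the mean-field repulsion of the
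thermal wings.

The factor $\mathcal C$ measures the coherence of the whole cloud
without a choice of a point such as $0.9R$. In the variables of
Ref.~\cite{source}, the healing length $\xi=\hbar/\sqrt{2m\mu_0}$ and
the thermal wavelength $\Lambda=\sqrt{2\pi\hbar^2/mk_BT}$, we have
\begin{equation}
\tau=\frac{4\pi}{3N}\Bigl(\frac R\xi\Bigr)^2
\Bigl(\frac\xi\Lambda\Bigr)^2,\qquad
\frac dR=\Bigl(\frac{\xi^2}{2R^2}\Bigr)^{1/3}.
\end{equation}
Equation~(\ref{ends}) thus gives the phase diagram for end-to-end
coherence in closed form. For large $R/d$, a contour of fixed
$\mathcal C$ lies at
\begin{equation}
\frac{T}{T_\phi}\simeq
\frac{3\ln(1/\mathcal C)}{4[\ln(16R/d)+2\gamma_E]},
\end{equation}
where $\gamma_E$ is Euler's constant. Coherence between the wings
requires a temperature logarithmically smaller than coherence in the
interior.

\subsection{Limiting cases}

For $\tau\to0$, Eq.~(\ref{main}) describes a pure condensate with the
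tail $\sqrt{2n_d}\,\Ai(x)$. This is the Gross-Pitaevskii edge
\cite{dalfovo}, with the connection constant of Hastings and McLeod
\cite{hm}. That constant was not used in our calculation.

For $\tau\to\infty$, Stirling's formula turns Eq.~(\ref{main}) into the
local form~(\ref{lda}). The prefactor is $\sqrt{n(z)n(z')}$, where
$n(z')=Td/2\sqrt x$ is the density in the wing. The exponent implies
\begin{equation}
\int_{-\nu}^{\mu}\kappa\,d\mu'\simeq\tfrac23\nu^{3/2}
+cT\Bigl[\ln\frac{\nu\sqrt\mu}{cT}+1+\tfrac32\ln2\Bigr]
\label{stirling}
\end{equation}
for $\mu,\nu\gg(cT)^{2/3}$ and $\nu\ll T$. The local-density
approximation thus replaces $\Gamma(1+\tau)$ by
$\sqrt{2\pi\tau}\,(\tau/e)^\tau$.

Equation~(\ref{stirling}) can be tested against the equal-area law. For
$\mu'<-\nu$, Hartree-Fock theory gives
$\kappa-\bar\kappa\simeq2cn/\sqrt{-\mu'}$, with the ideal-gas density
$n=\sum_{j\ge1}e^{j\beta\mu'}/\sqrt{4\pi\beta j}$. This region
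contributes
\[
cT\sum_{j\ge1}\frac{\mathrm{erfc}\sqrt{j\beta\nu}}{j}
\simeq cT\Bigl[\ln\frac T\nu-2\ln2\Bigr].
\]
Adding it to Eq.~(\ref{stirling}), we see that Eq.~(\ref{law}) requires
\begin{equation}
J\simeq c\,\bigl[\ln(q/2c)+1\bigr],\qquad q=\sqrt{2\mu}\gg c .
\label{Jweak}
\end{equation}

We can also obtain $J$ directly from Eq.~(\ref{f}). Extend $f$ by $0$
for $k<-q$ and by $2\pi$ for $k>q$. The extension satisfies $f=K*f$
inside the sea. It therefore minimizes the quadratic form of $1-K*$ for
these exterior values, and $(s,f)$ is the amount by which it lowers
this form relative to a sharp step at $q$.

The Fourier symbol of the form is $1-e^{-c|t|}$. For $q\gg c$ the
minimization is governed by $c|t|$, so $f'/2\pi$ tends to the arcsine
density on $[-q,q]$. Its Fourier transform is the Bessel function
$J_0(qt)$. Hence
\[
J\simeq\int_0^\infty\frac{dt}{t^2}\,(1-e^{-ct})
\bigl[1-J_0(qt)^2\bigr].
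\]
With a small lower cutoff $t_0$, the two terms are
$c[1-\gamma_E-\ln ct_0]$ and $-c[\ln2-\gamma_E-\ln qt_0]$. Their sum is
Eq.~(\ref{Jweak}), including the constant. The quantum calculation of
Sec.~\ref{hom} and the classical-field calculation of this section
therefore agree.

\section{Conclusions}
\label{conc}

We have followed the phase coherence of a trapped one-dimensional Bose
gas through the region in which the quasicondensate turns into a normal
gas. Thermal depletion changes the local coherence length strongly, and
it shifts the chemical potential at fixed atom number. At a given
chemical potential, however, its effect on the exponent cancels across
a slowly varying edge. This holds from weak coupling to the Tonks
regime. At weak coupling we have also found the amplitude for all
$T/T_\phi$. It is a single Gamma function, which joins the
Gross-Pitaevskii edge to the local-density limit.

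The equal-area law rests on the published transfer-matrix
equations~(\ref{eta})--(\ref{kappa}). The edge amplitude refers to the
classical-field limit of a large cloud. Both derivations combine exact
identities with Sommerfeld, adiabatic, and saddle-point expansions, for
which we have estimated the neglected terms but have not proved
rigorous bounds. We have not obtained the amplitude beyond the
local-density limit at intermediate coupling, and we have not addressed
the dimensional crossovers that were also studied in
Ref.~\cite{source}.

\begin{thebibliography}{99}

\bibitem{haldane} F.~D.~M. Haldane, Phys. Rev. Lett. {\bf 47}, 1840
(1981).

\bibitem{kbi} V.~E. Korepin, N.~M. Bogoliubov, and A.~G. Izergin,
{\it Quantum Inverse Scattering Method and Correlation Functions}
(Cambridge University Press, 1993).

\bibitem{psw} D.~S. Petrov, G.~V. Shlyapnikov, and J.~T.~M. Walraven,
Phys. Rev. Lett. {\bf 85}, 3745 (2000).

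\bibitem{source} U. Al Khawaja, N.~P. Proukakis, J.~O. Andersen,
M.~W.~J. Romans, and H.~T.~C. Stoof, Phys. Rev. A {\bf 68}, 043603
(2003).

\bibitem{mora} C. Mora and Y. Castin, Phys. Rev. A {\bf 67}, 053615
(2003).

\bibitem{proukakis} N.~P. Proukakis, arXiv:cond-mat/0505039.

\bibitem{cockburn} S.~P. Cockburn, A. Negretti, N.~P. Proukakis, and
C. Henkel, arXiv:1012.1512.

\bibitem{brun} Y. Brun and J. Dubail, SciPost Phys. {\bf 4}, 037
(2018).

\bibitem{takacs} A. Tak\'acs, Y. Zhang, P. Calabrese, J. Dubail,
M. Rigol, and S. Scopa, arXiv:2409.16929.

\bibitem{kms} K.~K. Kozlowski, J.~M. Maillet, and N.~A. Slavnov,
arXiv:1011.3149, which treats density correlations.

\bibitem{pk} O.~I. P\^a\c{t}u and A. Kl\"umper, Phys. Rev. A {\bf 88},
033623 (2013), arXiv:1211.4200.

\bibitem{senese} R. Senese and F.~H.~L. Essler, arXiv:2508.17908.

\bibitem{dalfovo} F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys.
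Rev. A {\bf 54}, 4213 (1996).

\bibitem{diallo} A. Diallo and C. Henkel, arXiv:1504.03164.

\bibitem{ll} E.~H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605
(1963).

\bibitem{yy} C.~N. Yang and C.~P. Yang, J. Math. Phys. {\bf 10}, 1115
(1969).

\bibitem{ns} N.~A. Nekrasov and S.~L. Shatashvili, arXiv:0908.4052.

\bibitem{ssf} D.~J. Scalapino, M. Sears, and R.~A. Ferrell, Phys. Rev.
B {\bf 6}, 3409 (1972).

\bibitem{castin} Y. Castin, R. Dum, E. Mandonnet, A. Minguzzi, and
I. Carusotto, J. Mod. Opt. {\bf 47}, 2671 (2000).

\bibitem{nagoya} H. Nagoya and Y. Yamada, Ann. Henri Poincar\'e
{\bf 15}, 313 (2014).

\bibitem{borot} G. Borot, B. Eynard, S.~N. Majumdar, and C. Nadal,
J. Stat. Mech. (2011) P11024.

\bibitem{ilp} A. Its, O. Lisovyy, and A. Prokhorov, arXiv:1604.03082.

\bibitem{iorgov} N. Iorgov, O. Lisovyy, N. Tamarin, and Y. Zhuravlov,
arXiv:2610.28227.

\bibitem{hm} S.~P. Hastings and J.~B. McLeod, Arch. Ration. Mech.
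Anal. {\bf 73}, 31 (1980).

\end{thebibliography}

\end{document}
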